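\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\FEB}{\textbf{FEB}}
\newcommand{\PREV}{\textbf{PREV}}

\begin{document}

\title{A short proof of the spectral gap estimate for mean field spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Arous and Jagannath showed that, when replica symmetry is broken and a replicon eigenvalue is positive, the overlap of a mixed $p$-spin glass has a free energy barrier, and local reversible dynamics have an exponentially small spectral gap. We give a short proof of this theorem for Ising and spherical models. We bound the Gibbs probability of an overlap value by its probability in a system of independent spins, where it is controlled by Hoeffding's or Bernstein's inequality. The bound follows from a Gaussian comparison, which we prove by a brief induction, and from Jensen's inequality. It requires no two-dimensional Parisi equation, Lagrange multiplier or probability cascade.
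\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Ben Arous and Jagannath \cite{BAJ}: in a mixed $p$-spin glass with convex covariance, replica symmetry breaking together with a positive replicon eigenvalue forces local reversible dynamics to be exponentially slow. We prove all three forms of that theorem (Theorems 1.8, 1.21 and 1.25 in the arXiv version of \cite{BAJ}) under the original hypotheses.

Slow mixing has been obtained by other means for particular models. See \cite{GJ} for the spherical pure $p$-spin model, \cite{Sellke} for the Sherrington--Kirkpatrick model at low temperature, and \cite{KW} for Ising $p$-spin models. The criterion of \cite{BAJ} applies to general convex mixtures and is expressed through equilibrium quantities. The heart of its proof is to show that some values of the overlap are exponentially rare. In \cite{BAJ}, this starts from the two-dimensional Guerra--Talagrand bound \cite{TalPF,TalBook,ChenGT}, which is quoted. That bound involves a degenerate Parisi equation in two space variables and a Lagrange multiplier. One then establishes regularity of the solution in the multiplier and in the overlap, locates a critical point by the optimality of the Parisi measure, and shows that it is a saddle.

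Our approach is as follows. Fix an overlap value $q$. At each of the $N$ sites, independently, run two copies of the local field process which agree until time $q$ and then separate, and draw two spins in the resulting fields. We show that, on the exponential scale,
\begin{quote}
\emph{overlap $q$ is no more likely in the spin glass than it is for these independent spins.}
\end{quote}
The overlap of the independent spins is an average of i.i.d.\ variables, with a mean that we call $\Gamma(q)$. Thus $q$ is exponentially rare whenever $\Gamma(q)\neq q$. For Ising spins the replicon eigenvalue is $1-\Gamma'$. If it is positive at one end of an interval, then $\Gamma$ is not the identity on that interval, and we have found a barrier.

Several ingredients are due to others. Lemma~\ref{lem:compare} is Guerra's interpolation \cite{Guerra}, recast as an iterated inequality of Slepian--Kahane type \cite{Kahane}. The branching fields and halved exponents to which we apply it are Talagrand's \cite{TalPF}, and a gain that is quadratic in $\Gamma(q)-q$ already appears in his optimization over the multiplier \cite[Chapter 14]{TalBook}. Replacing the sphere by a Gaussian measure is also his idea \cite{TalSph}. Branching local fields are used to describe spin distributions in \cite{AJ,AL}. Passing from a barrier to the spectral gap through two replicas is the idea of \cite{BAJ}. The main simplification here is Lemma~\ref{lem:jensen}, which removes the overlap constraint by Jensen's inequality. As a result, only the ordinary one-dimensional Parisi equation appears, and its solution is never differentiated in a parameter. The inductive form of Lemma~\ref{lem:compare} lets us prove the two-replica estimate in full instead of quoting it.

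\subsection{Ising spin models}\label{sec:intro-ising}

Let $\xi(t)=\sum_{p\ge1}\beta_p^2t^p$ have radius of convergence greater than one, with $\xi''\not\equiv0$, and let $h\geq0$. \emph{Throughout, $\xi$ is assumed convex on $[-1,1]$.} Write $R(\sigma^1,\sigma^2)=R_{12}=\sigma^1\cdot\sigma^2/N$. Let $H$ be the centered Gaussian process on $\Sigma_N=\{-1,1\}^N$ with covariance $N\xi(R_{12})$, and let
\[
\pi_N(d\sigma)=Z_N^{-1}\,e^{H(\sigma)+h\sum_i\sigma_i}\,d\sigma,\qquad \sQ_N(\cdot)=\pi_N^{\otimes2}(R_{12}\in\cdot),
\]
where $d\sigma$ is the uniform probability measure. Let $Q$ be any transition matrix, possibly depending on $H$, which is reversible for $\pi_N$ and changes at most one spin at a time. Its spectral gap is
\begin{equation}\label{eq:gap-def}
\lambda_1=\inf_f\frac{\cE(f)}{\Var_{\pi_N}(f)},\qquad \cE(f)=\frac12\sum_{\sigma,\sigma'}\pi_N(\sigma)Q(\sigma,\sigma')\big(f(\sigma)-f(\sigma')\big)^2 .
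\end{equation}
We write $B_\eps(q)=(q-\eps,q+\eps)$.

\begin{defn}[\cite{BAJ}]
Condition \FEB\ (free energy barrier) holds if there are $C>0$, points $q_1<q_2<q_3$ of $[-1,1]$ and $0<\eps<\frac14\min\{q_2-q_1,q_3-q_2\}$ such that
\begin{gather}
\limsup_{N\to\infty}\frac1N\log\prob\left(\sQ_N(B_\eps(q_2))>e^{-CN}\right)<0,\label{eq:rare}\\
\liminf_{N\to\infty}\E\sQ_N(B_\eps(q_i))>0\qquad(i=1,3).\label{eq:likely}
\end{gather}
\end{defn}

For $\nu\in\Pr([0,1])$, abbreviate $\nu(t)=\nu([0,t])$, and let $\Phi_\nu$ be the weak solution \cite{JTdp} of
\begin{equation}\label{eq:pde}
\partial_t\Phi_\nu+\tfrac12\xi''(t)\left(\partial_x^2\Phi_\nu+\nu(t)(\partial_x\Phi_\nu)^2\right)=0,\qquad\Phi_\nu(1,x)=\log\cosh x.
\end{equation}
The \emph{local field process} is the solution of
\begin{equation}\label{eq:sde}
dX_t=\xi''(t)\nu(t)\partial_x\Phi_\nu(t,X_t)\,dt+\sqrt{\xi''(t)}\,dW_t,\qquad X_0\sim\mathcal N(h,\xi'(0)).
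\end{equation}
(So $X_0=h$, as in \cite{BAJ}, when $\beta_1=0$. A linear term in $\xi$ is a Gaussian external field, and has to be included in $X_0$.) The Parisi formula \cite{TalPF,PanPF} states that
\begin{equation}\label{eq:parisi}
\lim_{N\to\infty}\frac1N\E\log Z_N=\min_\nu P_I(\nu),\qquad P_I(\nu)=\E\Phi_\nu(0,X_0)-\frac12\int_0^1t\xi''(t)\nu(t)\,dt .
\end{equation}
The minimizer is unique \cite{ACunique}. It is called the \emph{Parisi measure}, and we denote it by $\mu$. Define
\begin{equation}\label{eq:gamma}
\Gamma_\nu(q)=\E\big(\partial_x\Phi_\nu(q,X_q)\big)^2,\qquad \Gamma=\Gamma_\mu,\qquad
\Lambda_R(q)=1-\xi''(q)\,\E\big(\partial_x^2\Phi_\mu(q,X_q)\big)^2,
\end{equation}
where $X$ is in each case the process associated with the same measure as $\Phi$. The quantity $\Lambda_R$ is the \emph{replicon eigenvalue}.

\begin{defn}[\cite{BAJ}]\label{def:prev}
Condition \PREV\ holds if $\E\sQ_N$ converges weakly to a measure $\zeta$, the set $\supp\zeta\cap\supp\mu$ has at least two points, and $\Lambda_R>0$ at one of its points.
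\end{defn}

The main theorem is the following.

\begin{thm}\label{thm:ising}
If \PREV\ holds, then \FEB\ holds, and for some $C>0$,
\begin{equation}\label{eq:gap}
\limsup_{N\to\infty}\frac1N\log\prob\left(\frac1N\log\lambda_1>-C\right)<0 .
\end{equation}
\end{thm}

We deduce it from an explicit estimate, valid at every temperature, for
\[
J_N(q,\eps)=-\frac1N\E\log\sQ_N(B_\eps(q)).
\]

\begin{thm}\label{thm:rate}
If $q\in(0,1)$ and $0<\eps<|\Gamma(q)-q|$, then
\[
\liminf_{N\to\infty}J_N(q,\eps)\ge\tfrac12\big(|\Gamma(q)-q|-\eps\big)^2-\tfrac12\xi''(1)\eps^2 .
\]
\end{thm}

Besides standard facts about Gaussian processes and diffusions, the proofs of these two theorems use only \eqref{eq:parisi} and the basic regularity of \eqref{eq:pde} recalled in Section~\ref{sec:gamma}.

\subsection{A criterion involving only the Parisi measure}\label{sec:intro-gfeb}

For even Ising models, Aronow and Lopatto \cite{AL} have recently shown that $\zeta$ exists and that its support contains $\supp\mu$. For general convex $\xi$, the second form of the theorem avoids $\zeta$ altogether.

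\begin{thm}\label{thm:gfeb}
For an Ising spin model, suppose that $\supp\mu$ has at least two points and that $\Lambda_R>0$ at one of its points. Then there are $q_1<q_2<q_3$ such that, for all small $\eps>0$,
\begin{equation}\label{eq:J-barrier}
\lim_{N\to\infty}J_N(q_1,\eps)=\lim_{N\to\infty}J_N(q_3,\eps)=0<\liminf_{N\to\infty}J_N(q_2,\eps).
\end{equation}
Moreover, \eqref{eq:gap} holds for some $C>0$.
\end{thm}

In terms of the rate function $I(q)=\lim_{\eps\downarrow0}\liminf_NJ_N(q,\eps)$ of \cite{BAJ}, this gives $I(q_1)=I(q_3)=0<I(q_2)$, so the generalized barrier condition of that paper holds. As an example, if $h=\beta_1=\beta_2=0$, then $0\in\supp\mu$ by \cite[Theorem 1]{ACprop} and $\Lambda_R(0)=1$. The theorem then applies as soon as $\mu$ is not a point mass.

\subsection{Spherical models}

Now replace $\Sigma_N$ by the sphere of radius $\sqrt N$ in $\R^N$, and let $\lambda_1$ be the spectral gap of Langevin dynamics. It is given by \eqref{eq:gap-def} with $\cE(f)=\int|\nabla f|^2d\pi_N$ and $f$ Lipschitz. With $\varphi_\nu(t)=\int_t^1\nu(s)\,ds$, the Crisanti--Sommers formula \cite{TalSph,ChenSph} states that $\frac1N\E\log Z_N$ converges to the minimum of
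\[
\cC(\nu)=\frac12\left[(h^2+\xi'(0))\varphi_\nu(0)+\int_0^1\left(\xi''(t)\varphi_\nu(t)+\frac1{\varphi_\nu(t)}-\frac1{1-t}\right)dt\right].
\]
In this setting $\mu$ denotes the unique minimizer of $\cC$, the replicon eigenvalue is
\[
\Lambda_R(q)=\varphi_\mu(q)^{-2}-\xi''(q),
\]
and \FEB\ and \PREV\ are defined as before.

\begin{thm}\label{thm:sphere}
If a spherical model satisfies \PREV, then \FEB\ holds, and \eqref{eq:gap} holds for some $C>0$.
\end{thm}

\subsection{Outline of the paper}

Section~\ref{sec:tools} contains the two general inequalities on which the argument rests. In Section~\ref{sec:gap} we show that a barrier makes the spectral gap small. Theorems~\ref{thm:ising} and~\ref{thm:rate} are proved in Section~\ref{sec:ising}, Theorem~\ref{thm:sphere} in Section~\ref{sec:sphere}, and Theorem~\ref{thm:gfeb} in Section~\ref{sec:gfeb}. A calculus identity needed for the sphere is checked in Appendix~\ref{app:sphere}.

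\section{Two inequalities for iterated Gaussian averages}\label{sec:tools}

Let $w$ be a finite nonzero measure on a compact metric space $S$, and fix exponents
\[
0=a_0\le a_1\le\dots\le a_k\le1 .
\]
Let $G=(G_0,\dots,G_k)$ be independent, centered, continuous Gaussian processes on $S$. Write $\E_j$ for the expectation in $G_j$, and set
\[
T_jY=\frac1{a_j}\log\E_je^{a_jY},\qquad V(G)=T_0T_1\cdots T_k\log\int_Se^{G_0+\dots+G_k}\,dw,
\]
with $T_j=\E_j$ if $a_j=0$. Each $T_j$ is monotone and commutes with the addition of a constant.

\begin{lem}\label{lem:compare}
Let $G,G'$ be two such families, and let $D_j$ be the covariance of $G_0+\dots+G_j$ minus that of $G'_0+\dots+G'_j$. Suppose that $D_j(s,s')\ge0$ for all $j,s,s'$, and that $D_k(s,s)\le\delta$ for all $s$. Then $V(G)\le V(G')+\delta/2$.
\end{lem}

\begin{proof}
We may assume that $S$ is finite. Indeed, $w$ is a weak limit of finitely supported measures, and dominated convergence applies because $\sup_S|G_j|$ and $\sup_S|G_j'|$ have all exponential moments.

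Take $G,G'$ independent and put $G_j^r=\sqrt r\,G_j+\sqrt{1-r}\,G_j'$ for $r\in[0,1]$. For $x\in\R^S$, define
\[
U_k(x)=\log\sum_sw_se^{x_s},\qquad U_{j-1}(x)=T_j\,U_j(x+G_j^r),
\]
so that $U_{-1}(0)=V(G^r)$. These functions are nondecreasing in each coordinate, and their derivatives in $x$ are bounded. A dot will denote $\partial_r$. We prove by downward induction on $j$ that
\begin{equation}\label{eq:induction}
\dot U_j+\tfrac12\left\langle D_j,\ \nabla^2U_j+a\,\nabla U_j\otimes\nabla U_j\right\rangle\le\delta/2
\end{equation}
holds with $a=a_j$. Since $D_j$ and $\nabla U_j$ have nonnegative entries, it suffices to prove it for some $a\ge a_j$.

For $j=k$, take $a=1$. We have $\dot U_k=0$, and $\nabla^2U_k+\nabla U_k\otimes\nabla U_k$ is the diagonal matrix formed from the probability vector $\nabla U_k$. This gives \eqref{eq:induction}.

Suppose that \eqref{eq:induction} holds for $j$ with $a=a_j>0$. In terms of $u=e^{a_jU_j}$, it reads
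\[
\dot u+\tfrac12\langle D_j,\nabla^2u\rangle\le a_j\delta u/2 .
\]
Let $v=e^{a_jU_{j-1}}=\E u(\cdot+G_j^r)$. The covariance of $G_j^r$ has $r$-derivative $D_j-D_{j-1}$, where $D_{-1}=0$. Gaussian integration by parts therefore yields
\[
\dot v+\tfrac12\langle D_{j-1},\nabla^2v\rangle=\E\left[\dot u+\tfrac12\langle D_j,\nabla^2u\rangle\right](\cdot+G_j^r)\le a_j\delta v/2 .
\]
Dividing by $a_jv$ gives \eqref{eq:induction} for $j-1$ with $a=a_j\ge a_{j-1}$. If $a_j=0$, use the same identity with $u=U_j$ and $v=U_{j-1}$. The last step gives $\dot U_{-1}\le\delta/2$, which we integrate over $r$.
\end{proof}

The second inequality bounds the effect of a constraint by the logarithm of a probability.

\begin{lem}\label{lem:jensen}
Let $Y_k$ and $u\in(0,1]$ be functions of $G_0,\dots,G_k$, and suppose that the variables $Y_{j-1}=T_jY_j$, $0\le j\le k$, are finite. Let $\tilde\E$ be the expectation under the probability measure with density $\prod_{j}e^{a_j(Y_j-Y_{j-1})}$. Then
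\[
T_0\cdots T_k(Y_k+\log u)\le T_0\cdots T_kY_k+\log\tilde\E u .
\]
\end{lem}

\begin{proof}
The operator $\tilde\E_jv=\E_j[v\,e^{a_j(Y_j-Y_{j-1})}]$ is an expectation. As $a_j\le1$, Jensen's inequality gives, for $v\in(0,1]$,
\[
T_j(Y_j+\log v)=Y_{j-1}+\frac1{a_j}\log\tilde\E_jv^{a_j}\le Y_{j-1}+\log\tilde\E_jv .
\]
When $a_j=0$, the middle expression is $Y_{j-1}+\E_j\log v$, and the same bound holds. Apply this for $j=k,\dots,0$, and note that $\tilde\E=\tilde\E_0\cdots\tilde\E_k$.
\end{proof}

\section{From free energy barriers to the spectral gap}\label{sec:gap}

This section applies to both Ising and spherical models. For a set $A$ of pairs of configurations, let
\[
Z_N(A)=\int_Ae^{H(\sigma^1)+H(\sigma^2)+h\sum_i(\sigma_i^1+\sigma_i^2)}\,d\sigma^1d\sigma^2 .
\]
As a function of the underlying standard Gaussian variables, $\log Z_N(A)$ is $2\sqrt{N\xi(1)}$-Lipschitz. Since $\sQ_N(B_\eps(q))$ is a ratio of two such partition functions, Gaussian concentration gives, for $q\in[-1,1]$, $t>0$ and large $N$,
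\begin{equation}\label{eq:conc}
\prob\left(\Big|\frac1N\log\sQ_N(B_\eps(q))+J_N(q,\eps)\Big|\ge t\right)\le2e^{-Nt^2/(32\xi(1))}.
\end{equation}
In particular, $J_N(q,\eps)\ge2t$ forces $\E\sQ_N(B_\eps(q))\le e^{-Nt}+2e^{-Nt^2/(32\xi(1))}$. Hence
\begin{equation}\label{eq:witness}
\liminf_{N\to\infty}\E\sQ_N(B_\eps(q))>0\quad\Longrightarrow\quad\lim_{N\to\infty}J_N(q,\eps)=0 .
\end{equation}

\begin{prop}\label{prop:gap}
Suppose that \eqref{eq:J-barrier} holds for some $q_1<q_2<q_3$ in $[-1,1]$ and some $0<\eps<\frac14\min\{q_2-q_1,q_3-q_2\}$. Then \eqref{eq:rare} and \eqref{eq:gap} hold for every $0<C<\liminf_NJ_N(q_2,\eps)$.
\end{prop}

\begin{proof}
Write $p_i=\sQ_N(B_\eps(q_i))$. Let $\chi$ be $0$ to the left of $q_2-\eps/2$, be $1$ to the right of $q_2+\eps/2$, and be linear in between. Put $f_\tau(\sigma)=\chi(R(\sigma,\tau))$. For $N\ge4/\eps^2$,
\[
\cE(f_\tau)\le\pi_N\{\sigma:R(\sigma,\tau)\in B_\eps(q_2)\}.
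\]
On the cube, this holds because a spin flip changes $R(\sigma,\tau)$ by $2/N\le\eps/2$. On the sphere, it holds because $|\nabla f_\tau|\le1/(\eps\sqrt N)\le1$ on this set and $\nabla f_\tau=0$ off it.

The function $\chi(R_{12})$ is symmetric in the two replicas. It equals $0$ with probability at least $p_1$, and $1$ with probability at least $p_3$. By the Efron--Stein inequality and \eqref{eq:gap-def},
\[
\lambda_1p_1p_3\le\lambda_1\Var_{\pi_N^{\otimes2}}\chi(R_{12})\le2\lambda_1\int\Var_{\pi_N}(f_\tau)\,\pi_N(d\tau)\le2p_2 .
\]
Choose $t>0$ with $C+6t<\liminf_NJ_N(q_2,\eps)$. By \eqref{eq:conc}, outside an event of exponentially small probability we have $p_2\le e^{-(C+5t)N}$ and $p_1,p_3\ge e^{-2tN}$, and thus $\lambda_1\le2e^{-(C+t)N}$.
\end{proof}

\section{Free energy barriers for Ising spins}\label{sec:ising}

\subsection{The local field process}\label{sec:gamma}

We use the following standard properties of \eqref{eq:pde}; see \cite[Propositions 1 and 2]{ACprop}. The derivatives $\partial_x^j\Phi_\nu$, $j\le2$, are continuous, with $|\partial_x\Phi_\nu|\le1$ and $0\le\partial_x^2\Phi_\nu\le1$. If $\nu\to\mu$ weakly, then $\partial_x^j\Phi_\nu\to\partial_x^j\Phi_\mu$ uniformly for $j=0,1,2$. In particular, $P_I(\nu)\to P_I(\mu)$.

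Let $\nu$ be finitely supported, and suppose that $\nu(\cdot)=m$ on $[s,t)$. Then $e^{m\Phi_\nu}$ (or $\Phi_\nu$, if $m=0$) solves a backward heat equation there, and \eqref{eq:sde} is the corresponding Doob transform. Thus, for $y\sim\mathcal N(x,\xi'(t)-\xi'(s))$,
\begin{equation}\label{eq:cole-hopf}
\Phi_\nu(s,x)=\frac1m\log\E e^{m\Phi_\nu(t,y)}\qquad\big(=\E\Phi_\nu(t,y)\text{ if }m=0\big),
\end{equation}
and the law of $X_t$ given $X_s=x$ has density
\begin{equation}\label{eq:doob}
e^{m(\Phi_\nu(t,y)-\Phi_\nu(s,x))}
\end{equation}
with respect to the law of $y$. By It\^o's formula, $M_t=\partial_x\Phi_\nu(t,X_t)$ is a martingale, with $dM_t=\sqrt{\xi''(t)}\,\partial_x^2\Phi_\nu(t,X_t)\,dW_t$. Consequently,
\begin{equation}\label{eq:ito}
\Gamma_\nu(q)=\Gamma_\nu(0)+\int_0^q\xi''(t)\,\E\big(\partial_x^2\Phi_\nu(t,X_t)\big)^2dt .
\end{equation}
Now let $\nu\to\mu$. The drifts in \eqref{eq:sde} are uniformly Lipschitz in $x$ and converge in $L^1_tL^\infty_x$, so the solutions converge uniformly by Gr\"onwall's inequality. Passing to the limit in \eqref{eq:gamma} and \eqref{eq:ito}, we find that
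\begin{equation}\label{eq:gamma-facts}
\Gamma_\nu(q)\to\Gamma(q),\qquad\Gamma\in C^1([0,1]),\qquad\Gamma'=1-\Lambda_R .
\end{equation}

\subsection{Comparison with independent spins}\label{sec:independent}

Let $\rho$ be the uniform measure on $\{-1,1\}$, so that $\Phi_\nu(1,x)=\log\int e^{x\tau}\rho(d\tau)$. Fix $q\in(0,1)$ and a finitely supported $\nu$. Take two copies $X^1,X^2$ of the local field process which coincide on $[0,q]$ and are conditionally independent afterwards. Given these, draw two independent spins with laws proportional to $e^{X^\ell_1\tau}\rho(d\tau)$, $\ell=1,2$. Repeating this independently at $N$ sites produces vectors $\tau^1,\tau^2\in\R^N$, whose law we denote by $\prob_{\nu,q}$. A spin drawn in the field $X_1$ has mean $M_1$, so the martingale property gives
\begin{equation}\label{eq:mean}
\E_{\nu,q}\,\tau_i^1\tau_i^2=\E M^1_1M^2_1=\E M_q^2=\Gamma_\nu(q).
\end{equation}

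\begin{prop}\label{prop:main}
If $S=\{(\sigma^1,\sigma^2):|R_{12}-q|\le\eps\}$ is nonempty, then
\[
\E\log Z_N(S)\le2NP_I(\nu)+\tfrac N2\xi''(1)\eps^2+\log\prob_{\nu,q}\big(|R(\tau^1,\tau^2)-q|\le\eps\big).
\]
\end{prop}

\begin{proof}
Choose a grid $0=t_0<\dots<t_k=1$ containing $q$ and the atoms of $\nu$. Call the level $j$ \emph{shared} if $t_j\le q$. For $j\ge1$, let $m_j=\nu(t_{j-1})$, and set $a_j=m_j/2$ if $j$ is shared and $a_j=m_j$ otherwise. Together with $a_0=0$, these form a nondecreasing sequence in $[0,1]$. Equip $S$ with the measure $w=e^{h\sum_i(\sigma^1_i+\sigma_i^2)}d\sigma^1d\sigma^2$.

\emph{Step 1: replacing the Hamiltonian by external fields.} Let $\theta(t)=t\xi'(t)-\xi(t)$, so that $\theta(0)=0$ and $\theta'(t)=t\xi''(t)$. Let $G_0(\sigma^1,\sigma^2)=H(\sigma^1)+H(\sigma^2)$. For $j\ge1$, let $G_j$ be a centered Gaussian variable, constant on $S$, with variance $Nn_j(\theta(t_j)-\theta(t_{j-1}))$, where $n_j=4$ if $j$ is shared and $n_j=2$ otherwise. Since $a_jn_j/2=m_j$,
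\begin{equation}\label{eq:VG}
V(G)=\E\log Z_N(S)+N\int_0^1t\xi''(t)\nu(t)\,dt .
\end{equation}

Next, let $G_j'(\sigma^1,\sigma^2)=z_j^1\cdot\sigma^1+z_j^2\cdot\sigma^2$. Here $z_j^\ell\in\R^N$ has i.i.d.\ centered Gaussian coordinates of variance $\xi'(t_j)-\xi'(t_{j-1})$, or $\xi'(0)$ if $j=0$. The vectors $z_j^1,z_j^2$ are equal if $j$ is shared and independent otherwise. Put $t_j^{11}=t_j^{22}=t_j$ and $t_j^{12}=t_j^{21}=t_j\wedge q$. The covariances of the partial sums of $G$ and $G'$ at $\sigma,\hat\sigma\in S$ are, respectively,
\[
N\sum_{\ell,\ell'}\Big(\xi\big(R(\sigma^\ell,\hat\sigma^{\ell'})\big)+\theta(t_j^{\ell\ell'})\Big)\qquad\text{and}\qquad N\sum_{\ell,\ell'}R(\sigma^\ell,\hat\sigma^{\ell'})\,\xi'(t_j^{\ell\ell'}).
\]
By convexity and Taylor's theorem, for $r,t\in[-1,1]$,
\[
0\le\xi(r)+\theta(t)-r\xi'(t)\le\tfrac12\xi''(1)(r-t)^2 .
\]
Hence $D_j\ge0$ and $D_k(\sigma,\sigma)\le N\xi''(1)\eps^2$. Lemma~\ref{lem:compare} gives
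\begin{equation}\label{eq:step1}
V(G)\le V(G')+\tfrac N2\xi''(1)\eps^2 .
\end{equation}

\emph{Step 2: removing the constraint.} Let
\[
x_j^\ell=(h,\dots,h)+z_0^\ell+\dots+z_j^\ell,\qquad Y_j=\sum_{\ell=1}^2\sum_{i=1}^N\Phi_\nu(t_j,x^\ell_{j,i}).
\]
Let $u$ be the probability that $|R(\tau^1,\tau^2)-q|\le\eps$ when the spins $\tau_i^\ell$ are drawn independently in the fields $x^\ell_{k,i}$. Since $d\sigma=\rho^{\otimes N}$,
\begin{equation}\label{eq:terminal}
\log\int_Se^{G_0'+\dots+G_k'}dw=\log\int_Se^{x_k^1\cdot\sigma^1+x_k^2\cdot\sigma^2}d\sigma^1d\sigma^2=Y_k+\log u .
\end{equation}

At a shared level $j\geq1$, we have $x_j^1=x_j^2$, and so $a_jY_j=m_j\sum_i\Phi_\nu(t_j,x_{j,i}^1)$. At any other level, $a_j=m_j$ and the $2N$ increments are independent. In both cases, \eqref{eq:cole-hopf} gives $T_jY_j=Y_{j-1}$, and $e^{a_j(Y_j-Y_{j-1})}$ is a product of densities \eqref{eq:doob}, one for each independent increment. Under the tilted measure of Lemma~\ref{lem:jensen}, the pairs $(x^1_{j,i},x^2_{j,i})_{j\le k}$, $1\le i\le N$, are therefore independent copies of $(X^1_{t_j},X^2_{t_j})_{j\le k}$. That lemma yields
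\[
V(G')\le2N\,\E\Phi_\nu(0,X_0)+\log\prob_{\nu,q}\big(|R(\tau^1,\tau^2)-q|\le\eps\big).
\]
Combining this with \eqref{eq:VG} and \eqref{eq:step1} completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:ising} and \ref{thm:rate}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rate}}]
By \eqref{eq:gamma-facts}, $|\Gamma_\nu(q)-q|>\eps$ for all finitely supported $\nu$ close to $\mu$. By \eqref{eq:mean} and Hoeffding's inequality, the probability in Proposition~\ref{prop:main} is then at most $\exp(-\frac N2(|\Gamma_\nu(q)-q|-\eps)^2)$. As $\sQ_N(B_\eps(q))\le Z_N(S)/Z_N^2$, the Parisi formula gives
\[
\liminf_{N\to\infty}J_N(q,\eps)\ge2P_I(\mu)-2P_I(\nu)+\tfrac12\big(|\Gamma_\nu(q)-q|-\eps\big)^2-\tfrac12\xi''(1)\eps^2 .
\]
Now let $\nu\to\mu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ising}}]
Choose $q_1<q_3$ in $\supp\zeta\cap\supp\mu$ with $\Lambda_R>0$ at one of them. At that point $\Gamma'<1$, by \eqref{eq:gamma-facts}. Since $\Gamma'$ is continuous, $\Gamma$ is not the identity on $(q_1,q_3)$. Pick $q_2$ in this interval with $\Gamma(q_2)\ne q_2$. By Theorem~\ref{thm:rate}, $\liminf_NJ_N(q_2,\eps)>0$ for all small $\eps$.

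Since $q_1,q_3\in\supp\zeta$, the portmanteau theorem gives \eqref{eq:likely} for every $\eps>0$. By \eqref{eq:witness}, we obtain \eqref{eq:J-barrier} for all small $\eps$. Proposition~\ref{prop:gap} now gives \eqref{eq:rare} and \eqref{eq:gap}.
\end{proof}

\section{Free energy barriers on the sphere}\label{sec:sphere}

The same argument works on the sphere if $\rho$ is taken to be Gaussian. For $b>0$, let
\[
\rho=\mathcal N(0,1/b),\qquad\kappa=\tfrac12(b-1-\log b),\qquad b_\nu(t)=b-\int_t^1\xi''(s)\nu(s)\,ds .
\]
Suppose that $b_\nu(0)>0$. The equation \eqref{eq:pde}, with the terminal condition $\log\int e^{x\tau}\rho(d\tau)=x^2/(2b)$, has the solution
\[
\Phi_\nu(t,x)=\frac{x^2}{2b_\nu(t)}+\frac12\int_t^1\frac{\xi''(s)}{b_\nu(s)}\,ds .
\]
Define $X$, $\Gamma_\nu$ and $\prob_{\nu,q}$ as before from this $\Phi_\nu$ and this $\rho$, and let
\[
P_S(\nu)=\E\Phi_\nu(0,X_0)-\frac12\int_0^1t\xi''(t)\nu(t)\,dt+\kappa .
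\]
The identities \eqref{eq:cole-hopf}--\eqref{eq:ito} and \eqref{eq:mean} remain valid, the Gaussian integrals being finite because $b_\nu>0$. Explicitly,
\begin{equation}\label{eq:gamma-sphere}
\Gamma_\nu(q)=\frac{h^2+\xi'(0)}{b_\nu(0)^2}+\int_0^q\frac{\xi''(t)}{b_\nu(t)^2}\,dt .
\end{equation}
Both $P_S(\nu)$ and $\Gamma_\nu(q)$ are continuous in $\nu$. The link with the Crisanti--Sommers functional is the following known fact (see \cite[Section 4]{TalSph} and \cite[Section 5]{BAJ}), which we prove in Appendix~\ref{app:sphere}.

\begin{lem}\label{lem:b}
There is $b>0$ such that $b_\mu(0)>0$, $b_\mu\varphi_\mu=1$ on $\supp\mu$, and $P_S(\mu)=\cC(\mu)$.
\end{lem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sphere}}]
Fix $b$ as in Lemma~\ref{lem:b}, let $q\in(0,1)$, and let $\nu$ be finitely supported and close to $\mu$. The only line of the proof of Proposition~\ref{prop:main} which is specific to the cube is \eqref{eq:terminal}. We replace it by an inequality.

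Under $\rho^{\otimes N}$ we may write $\tau=r\sigma$, with $\sigma$ uniform on the sphere and $r$ independent, with density proportional to $r^{N-1}e^{-Nbr^2/2}$. By Stirling's formula, this density is at least $e^{-N\kappa-O(\log N)}$ on $[1-\frac1N,1+\frac1N]$. If $(\sigma^1,\sigma^2)\in S$, if $r_1,r_2$ lie in this interval, and if $N\ge3/\eps$, then $|R(r_1\sigma^1,r_2\sigma^2)-q|\le2\eps$. Restricting to such radii and applying Jensen's inequality to the uniform average over them, we get, uniformly in $x^1,x^2\in\R^N$,
\[
\int_{|R(\tau^1,\tau^2)-q|\le2\eps}e^{x^1\cdot\tau^1+x^2\cdot\tau^2}\,d\rho^{\otimes2N}\ge e^{-2N\kappa-O(\log N)}\int_Se^{x^1\cdot\sigma^1+x^2\cdot\sigma^2}\,d\sigma^1d\sigma^2 .
\]
Thus the left side of \eqref{eq:terminal} is at most $Y_k+\log u+2N\kappa+O(\log N)$, where $u$ is now defined with $2\eps$ in place of $\eps$. The rest of that proof is unchanged, and gives
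\[
\E\log Z_N(S)\le2NP_S(\nu)+\tfrac N2\xi''(1)\eps^2+\log\prob_{\nu,q}\big(|R(\tau^1,\tau^2)-q|\le2\eps\big)+O(\log N).
\]

Equation \eqref{eq:sde} is now linear, so the spins $\tau_i^\ell$ are Gaussian. Their second moment, $\Gamma_\nu(1)+1/b$, is bounded for $\nu$ near $\mu$. By \eqref{eq:mean} and Bernstein's inequality, there is $c>0$, independent of such $\nu$, with
\[
\prob_{\nu,q}\big(|R(\tau^1,\tau^2)-\Gamma_\nu(q)|\ge y\big)\le2e^{-cNy^2}\qquad(0\le y\le1).
\]
Let $N\to\infty$ and then $\nu\to\mu$, using $\frac1N\E\log Z_N\to\cC(\mu)=P_S(\mu)$. For $2\eps<|\Gamma(q)-q|$, we obtain
\[
\liminf_{N\to\infty}J_N(q,\eps)\ge c\min\big\{1,|\Gamma(q)-q|-2\eps\big\}^2-\tfrac12\xi''(1)\eps^2,
\]
which is positive for small $\eps$.

Finally, by \eqref{eq:gamma-sphere} and Lemma~\ref{lem:b}, $\Gamma$ is $C^1$, and on $\supp\mu$,
\[
\Gamma'=\xi''\varphi_\mu^2=1-\varphi_\mu^2\Lambda_R .
\]
So $\Gamma'<1$ at any point of $\supp\mu$ where $\Lambda_R>0$. The proof of Theorem~\ref{thm:ising} now applies word for word.
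\end{proof}

\section{Proof of the result from Section \ref{sec:intro-gfeb}}\label{sec:gfeb}

We return to Ising spins. To dispense with $\zeta$, we perturb the model to a generic one, as is done in \cite{BAJ}. The additional input is the following consequence of the differentiability of the Parisi formula: if $\beta_p\ne0$, then the $p$-th moment of $\E\sQ_N$ converges to that of $\mu$ (see \cite{TalPM,PanDiff} and \cite[Section 3.7]{PanBook}). If $\beta_p\neq0$ for all $p\ge2$, it follows from the Stone--Weierstrass theorem that $\E\sQ_N\to\mu$ weakly.

\begin{lem}\label{lem:support}
If $q\in\supp\mu$ and $\eps>0$, then $J_N(q,\eps)\to0$.
\end{lem}

\begin{proof}
Let $\psi(t)=\sum_{p\ge2}2^{-p}t^p$, and mark with a superscript $\eta>0$ the objects attached to the model $\xi+\eta\psi$. We have $0\le\partial_x^2\Phi_\nu+\nu(t)(\partial_x\Phi_\nu)^2\le2$. For finitely supported $\nu$, the comparison principle for \eqref{eq:pde} then gives $0\le\Phi_\nu^\eta-\Phi_\nu\le\eta\psi'(1)$, and this extends to all $\nu$ by continuity. Hence $P_I^\eta\to P_I$ uniformly as $\eta\to0$. By compactness and uniqueness of the minimizer, $\mu^\eta\to\mu$. For small $\eta$ we thus have $\mu^\eta(B_\eps(q))>0$. Since $\E\sQ_N^\eta\to\mu^\eta$, \eqref{eq:witness} shows that $J_N^\eta(q,\eps)\to0$.

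The Hamiltonian $H^\eta$ is obtained from $H$ by adding an independent centered Gaussian process of variance $N\eta\psi(1)$. By Jensen's inequality, for every nonempty $A$,
\[
0\le\E\log Z_N^\eta(A)-\E\log Z_N(A)\le2N\eta\psi(1).
\]
Therefore $|J_N(q,\eps)-J_N^\eta(q,\eps)|\le2\eta\psi(1)$. Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:gfeb}}]
Take $q_1<q_3$ in $\supp\mu$ with $\Lambda_R>0$ at one of them. As in the proof of Theorem~\ref{thm:ising}, there is $q_2\in(q_1,q_3)$ with $\Gamma(q_2)\ne q_2$. Theorem~\ref{thm:rate} and Lemma~\ref{lem:support} give \eqref{eq:J-barrier} for all small $\eps$, and Proposition~\ref{prop:gap} gives \eqref{eq:gap}.
\end{proof}

\appendix

\section{The two spherical functionals}\label{app:sphere}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:b}}]
Write $\varphi=\varphi_\mu$ and $m(t)=\mu([0,t])$, and let $\alpha$ and $\omega$ be the smallest and largest points of $\supp\mu$. We use the first order condition for the minimizer of $\cC$ (\cite[Proposition 2.1]{TalSph}; see also \cite[Section 1.1]{JTsph}). It says that $\omega<1$ and that
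\[
g(t)=h^2+\xi'(t)-\int_0^t\frac{ds}{\varphi(s)^2}
\]
vanishes on $\supp\mu$. (The functional $\cC$ depends on $h$ and $\beta_1$ only through $h^2+\xi'(0)$, so a linear term in $\xi$ makes no difference.)

Choose $b$ so that $b_\mu(\omega)=1/\varphi(\omega)=1/(1-\omega)$. Since $\varphi'=-m$ and $b_\mu'=\xi''m$, the function $b_\mu-1/\varphi$ has derivative $mg'$. So does $mg$, because $g\,d\mu=0$. Both vanish at $\omega$, so $b_\mu-1/\varphi=mg$ on $[0,\omega]$. Hence $b_\mu\varphi=1$ on the set $K=[0,\alpha]\cup\supp\mu$. In particular, $b\ge b_\mu(0)=1/\varphi(0)>0$.

In $P_S(\mu)-\cC(\mu)$, the terms containing $h^2+\xi'(0)$ now cancel. Using $\int_0^1t\xi''m\,dt=b-\int_0^1b_\mu\,dt$, we get
\[
2P_S(\mu)-2\cC(\mu)=\int_0^1\left(L+\frac1{1-t}\right)dt-1-\log b,\qquad L=\frac{\xi''}{b_\mu}-\frac1\varphi+b_\mu-\xi''\varphi .
\]
On $[\omega,1]$ we have $m=1$ and $\varphi=1-t$, so that
\[
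\int_\omega^1\left(L+\frac1{1-t}\right)dt=\Big[\log b_\mu-b_\mu\varphi\Big]_\omega^1=\log b+\log(1-\omega)+1 .
\]
It follows that $2P_S(\mu)-2\cC(\mu)=\int_0^\omega L\,dt$. Now $L=0$ on $K$, and
\[
mL=\big(\log(b_\mu\varphi)-b_\mu\varphi\big)' .
\]
On each component of $[0,\omega]\setminus K$, the function $m$ is a positive constant, and $b_\mu\varphi=1$ at both endpoints. Thus $L$ integrates to zero over each component, and $P_S(\mu)=\cC(\mu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} P. M. Aronow and P. Lopatto, \emph{Overlap structure of mixed even $p$-spin models}, arXiv:2609.17442 (2026).

\bibitem{ACprop} A. Auffinger and W.-K. Chen, \emph{On properties of Parisi measures}, Probab. Theory Related Fields 161 (2015), 817--850.

\bibitem{ACunique} A. Auffinger and W.-K. Chen, \emph{The Parisi formula has a unique minimizer}, Comm. Math. Phys. 335 (2015), 1429--1444.

\bibitem{AJ} A. Auffinger and A. Jagannath, \emph{On spin distributions for generic $p$-spin models}, J. Stat. Phys. 174 (2019), 316--332.

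\bibitem{BAJ} G. Ben Arous and A. Jagannath, \emph{Spectral gap estimates in mean field spin glasses}, Comm. Math. Phys. 361 (2018), 1--52; arXiv:1705.04243.

\bibitem{ChenSph} W.-K. Chen, \emph{The Aizenman--Sims--Starr scheme and Parisi formula for mixed $p$-spin spherical models}, Electron. J. Probab. 18 (2013), no. 94.

\bibitem{ChenGT} W.-K. Chen, \emph{Variational representations for the Parisi functional and the two-dimensional Guerra--Talagrand bound}, Ann. Probab. 45 (2017), 3929--3966.

\bibitem{GJ} R. Gheissari and A. Jagannath, \emph{On the spectral gap of spherical spin glass dynamics}, Ann. Inst. Henri Poincar\'e Probab. Stat. 55 (2019), 756--776.

\bibitem{Guerra} F. Guerra, \emph{Broken replica symmetry bounds in the mean field spin glass model}, Comm. Math. Phys. 233 (2003), 1--12.

\bibitem{JTdp} A. Jagannath and I. Tobasco, \emph{A dynamic programming approach to the Parisi functional}, Proc. Amer. Math. Soc. 144 (2016), 3135--3150.

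\bibitem{JTsph} A. Jagannath and I. Tobasco, \emph{Bounds on the complexity of replica symmetry breaking for spherical spin glasses}, Proc. Amer. Math. Soc. 146 (2018), 3127--3142.

\bibitem{Kahane} J.-P. Kahane, \emph{Une in\'egalit\'e du type de Slepian et Gordon sur les processus gaussiens}, Israel J. Math. 55 (1986), 109--110.

\bibitem{KW} A. Kouraich and S. Warzel, \emph{Lower bound on the mixing time of $p$-spin glasses}, arXiv:2605.14681 (2026).

\bibitem{PanDiff} D. Panchenko, \emph{On differentiability of the Parisi formula}, Electron. Commun. Probab. 13 (2008), 241--247.

\bibitem{PanBook} D. Panchenko, \emph{The Sherrington--Kirkpatrick Model}, Springer, 2013.

\bibitem{PanPF} D. Panchenko, \emph{The Parisi formula for mixed $p$-spin models}, Ann. Probab. 42 (2014), 946--958.

\bibitem{Sellke} M. Sellke, \emph{Exponentially slow mixing of the low temperature SK model}, arXiv:2511.22621 (2025).

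\bibitem{TalSph} M. Talagrand, \emph{Free energy of the spherical mean field model}, Probab. Theory Related Fields 134 (2006), 339--382.

\bibitem{TalPF} M. Talagrand, \emph{The Parisi formula}, Ann. of Math. 163 (2006), 221--263.

\bibitem{TalPM} M. Talagrand, \emph{Parisi measures}, J. Funct. Anal. 231 (2006), 269--286.

\bibitem{TalBook} M. Talagrand, \emph{Mean Field Models for Spin Glasses, Volume II}, Springer, 2011.

\end{thebibliography}

\end{document}
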